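\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\title{Short proofs for semi-algebraic and semi-linear Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Let $R_r^{\mathbf t}(s,n)$, where $\mathbf t=(d,D,m)$, be the Ramsey number of $r$-uniform hypergraphs defined on points of $\R^d$ by the signs of $m$ polynomials of degree at most $D$. Jin and Tomon proved that $R_3^{\mathbf t}(4,n)>n^{(\log n)^{1/3-o(1)}}$ for some $\mathbf t$, disproving a conjecture of Conlon, Fox, Pach, Sudakov, and Suk. They also proved that $R_r^{d,1,m}(n,n)\leq 2^{O(n^{4r^2m^2})}$.

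We give short, self-contained proofs of both theorems. The simpler arguments also yield stronger bounds, namely $R_3^{5,2,4}(4,n)>n^{\Omega((\log n)^{1/3})}$ and $R_r^{d,1,m}(n,n)\leq 2^{O(n^{(r-2)m}\log n)}$.
\end{abstract}

\noindent\textbf{AMS Subject Classification.} 05D10

\noindent\textbf{Keywords.} Ramsey numbers, semi-algebraic hypergraphs, semi-linear hypergraphs

\section{Introduction}

The \emph{Ramsey number} $R_r(s,n)$ is the least number of vertices that forces an $r$-uniform hypergraph to have a clique of size $s$ or an independent set of size $n$. We abbreviate $R_r(n,n)$ to $R_r(n)$. By the work of Erd\H{o}s and Rado \cite{ER52} and Erd\H{o}s, Hajnal, and Rado \cite{EHR65}, $R_r(n)$ lies between towers of exponentials of heights $r-1$ and $r$.

Hypergraphs coming from geometry behave better. Many of them are \emph{semi-algebraic of complexity} $\mathbf t=(d,D,m)$: their vertices are points of $\R^d$, and their edges can be read off from the signs of $m$ polynomials of degree at most $D$. Let $R_r^{\mathbf t}(s,n)$ and $R_r^{\mathbf t}(n)$ be the Ramsey numbers restricted to this class. Alon, Pach, Pinchasi, Radoi\v ci\'c, and Sharir \cite{APPRS05} showed that $R_2^{\mathbf t}(n)$ is at most polynomial. Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS14} bounded $R_r^{\mathbf t}(n)$ by a tower of height $r-1$, and this height is attained for suitable $\mathbf t$ \cite{CFPSS14,EMRS14}. The purpose of this paper is to give simpler proofs of the two main theorems of Jin and Tomon \cite{JT23} on these numbers.

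\subsection{Asymmetric Ramsey numbers}

For fixed $s$, Suk \cite{Suk16} proved that $R_3^{\mathbf t}(s,n)\leq 2^{n^{o(1)}}$, and a polynomial bound was conjectured in \cite{CFPSS14}. Jin and Tomon \cite[Theorem 1]{JT23} disproved the conjecture by showing that $R_3^{\mathbf t}(4,n)>n^{(\log n)^{1/3-o(1)}}$ for some $\mathbf t$. We prove their theorem with an explicit complexity and without the $o(1)$.

\begin{theorem}\label{thm:construction}
There is a constant $c>0$ such that for $\mathbf t=(5,2,4)$ and all sufficiently large $n$,
$$R_3^{\mathbf t}(4,n)>n^{c(\log n)^{1/3}}.$$
\end{theorem}

The proof in \cite{JT23} combines three results: a stepping-up lemma proved by a double induction, a general lemma that stepping up preserves semi-algebraicity, and the properties of a graph of Suk and Tomon \cite{ST21} on point-line incidences. We keep the incidences and the binary strings, but we change the edge rule so that both colors in a triple are measured from its first vertex. Then cliques are excluded at once, an injection replaces the double induction, and four explicit quadratics define the hypergraph. No external result is needed.

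Several of the ingredients have a history. Measuring both colors from the first vertex is a device used by Conlon, Fox, and Sudakov \cite{CFS10} with random colorings. The injection is the classical one that bounds the chromatic number of shift graphs \cite{EH68}. Ramsey graphs on incident pairs go back to \cite{CPR00,KPR10}. The directed form that we use is the real planar version of a digraph of Brada\v c \cite{B26}, who also counts its forward independent tuples. Mulrenin and Pohoata \cite{MP26} have applied a digraph from \cite{B26} to unrestricted $3$-uniform Ramsey numbers. Finally, strings are encoded by points as in \cite{CFPSS14,EMRS14,JT23}.

\subsection{Semi-linear hypergraphs}

Following Basit, Chernikov, Starchenko, Tao, and Tran \cite{BCSTT21}, a semi-algebraic hypergraph with $D=1$ is called \emph{semi-linear}. Bukh and Matou\v sek \cite{BM14} had shown that for $d=1$ the tower height does not grow with $r$. Answering a question of Tomon \cite{T23}, Jin and Tomon \cite[Theorem 3]{JT23} showed the same for $D=1$, with the bound $R_r^{d,1,m}(n)\leq 2^{cn^{4r^2m^2}}$ for some $c=c(r,m)$. This is trivial for $r=1$ or $n=1$, and otherwise it is contained in the following.

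\begin{theorem}\label{thm:linear}
For all integers $r\geq 2$ and $m\geq 1$ there is $c=c(r,m)>0$ such that for all $d\geq 1$ and $n\geq 2$,
$$R_r^{d,1,m}(n)\leq 2^{cn^{(r-2)m}\log n}.$$
\end{theorem}

The argument of \cite{JT23} passes to subsequences that are cups or caps, turns these into exponential sequences, takes logarithms, and then proves a separate Ramsey theorem for ``domination hypergraphs''. The extension to bounded degree by Adibelli and Tomon \cite{AT26} also rests on exponential sequences. Our proof uses none of these steps. It is one induction that removes the variables one at a time, and its only outside tool is that a poset with $n^2$ elements has a chain or an antichain of size $n$.

\medskip
\noindent\textbf{Organization.} After fixing notation below, we prove Theorem \ref{thm:construction} in Section \ref{sect:lower} and Theorem~\ref{thm:linear} in Section \ref{sect:linear}. The two proofs are independent. Section \ref{sect:remarks} contains a few remarks.

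\subsection{Preliminaries}

Logarithms are to base $2$, and $v(i)$ is the $i$-th entry of a vector $v$. The independence number of $H$ is $\alpha(H)$. The sign of a real number is $+$, $-$ or $0$, and \emph{monotone} means weakly increasing or weakly decreasing.

We use the definition of \cite{JT23}. An $r$-uniform hypergraph $H$ is \emph{semi-algebraic of complexity $(d,D,m)$} if there are a linear order on $V(H)$, points $q_x\in\R^d$ for $x\in V(H)$, and polynomials $f_1,\dots,f_m:(\R^d)^r\to\R$ of total degree at most $D$ with the following property. For vertices $x_1<\dots<x_r$, the signs of the $m$ numbers $f_j(q_{x_1},\dots,q_{x_r})$ determine whether $\{x_1,\dots,x_r\}$ is an edge.

\section{A lower bound for \texorpdfstring{$R_3^{\mathbf t}(4,n)$}{R(4,n)}}\label{sect:lower}

\subsection{The construction}

Let $k$ be a positive integer. Take Elekes's configuration \cite{E02}: the point set $P=[k]\times[2k^2]$ and the set $\calL$ of the $k^3$ lines $Y=aX+b$ with $(a,b)\in[k]\times[k^2]$. A \emph{flag} is a pair $(p,\ell)\in P\times\calL$ with $p\in\ell$. Each line contains $k$ points of $P$, so there are $N=k^4$ flags. Order $P$ arbitrarily, and list the flags as $(p_1,\ell_1),\dots,(p_N,\ell_N)$ with $p_1\leq\dots\leq p_N$. We identify a flag with its index.

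Write $i\to j$ if $p_i\in\ell_j$ and $p_j\notin\ell_i$. As two distinct lines share at most one point,
\begin{equation}\label{eq:arrow}
i\to j\quad\Longleftrightarrow\quad p_i\in\ell_j,\quad p_i\neq p_j\quad\text{and}\quad\ell_i\neq\ell_j.
\end{equation}
Order $\{0,1\}^N$ lexicographically, and let $\delta(x,y)$ be the first coordinate in which $x$ and $y$ differ. If $x<y$, then $x$ has a $0$ and $y$ has a $1$ in this coordinate.

\begin{definition}
The $3$-uniform hypergraph $H$ has vertex set $\{0,1\}^N$, and $x<y<z$ form an edge if $\delta(x,z)\to\delta(x,y)$.
\end{definition}

\begin{lemma}\label{lemma:ramsey}
$H$ has no clique of size $4$, and $\alpha(H)\leq 18^{k^3}$.
\end{lemma}

\begin{proof}
A clique $x<y_1<y_2<y_3$ gives flags $h=\delta(x,y_3)$, $i=\delta(x,y_2)$, $j=\delta(x,y_1)$ with $h\to i$, $h\to j$ and $i\to j$. By \eqref{eq:arrow}, the distinct points $p_h,p_i$ lie on both of the distinct lines $\ell_i,\ell_j$, which is impossible.

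Call a set of flags \emph{free} if it contains no $i<j$ with $i\to j$. Given an independent set $I$ of $H$ and $x\in I$, let
$$S(x)=\{\delta(x,y):y\in I,\ y>x\}.$$
This set is free: if $y,z\in I$ are larger than $x$ and $\delta(x,z)<\delta(x,y)$, then $x<y<z$, and this triple is not an edge. Moreover, $S$ is injective: if $x<y$ are in $I$, then $\delta(x,y)$ belongs to $S(x)$, but not to $S(y)$, because $y$ is $0$ on $S(y)$. Thus $\alpha(H)$ is at most the number of free sets.

We show by induction on $|P'|$ that for all $P'\subset P$ and $\calL'\subset\calL$, at most $3^{|P'|}2^{|\calL'|}$ free sets lie in $P'\times\calL'$. This is clear for $P'=\emptyset$. Otherwise, let $p$ be the first point of $P'$, and suppose that it lies on $\lambda$ lines of $\calL'$. At most $3^{|P'|-1}2^{|\calL'|}$ of the free sets have no flag at $p$. For the others, there are fewer than $2^\lambda$ ways to choose the flags at $p$. If $(p,\ell)$ is among the chosen flags, then by \eqref{eq:arrow} the flags at later points avoid the other $\lambda-1$ lines through $p$. So the total is at most
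$$3^{|P'|-1}2^{|\calL'|}+2^{\lambda}\cdot 3^{|P'|-1}2^{|\calL'|-(\lambda-1)}=3^{|P'|}2^{|\calL'|}.$$
Hence $\alpha(H)\leq 3^{2k^3}2^{k^3}=18^{k^3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:construction}}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We first check that $H$ is semi-algebraic of complexity $(5,2,4)$. If $p_i=(s_i,t_i)$ and $\ell_i$ is the line $Y=a_iX+b_i$, set $w_i=(1,s_i,t_i,a_i,b_i)$. Define a bilinear form on $\R^5$ by
$$B(u,v)=u(3)v(1)-u(2)v(4)-u(1)v(5).$$
Then $B(w_i,w_j)=t_i-a_js_i-b_j$ is an integer, and it vanishes exactly when $p_i\in\ell_j$. For $\varepsilon>0$, assign to the vertex $x$ the point $q_x=\sum_{i=1}^N x(i)\varepsilon^iw_i$. We claim that if $\varepsilon$ is small enough, then $x<y<z$ form an edge if and only if
\begin{equation}\label{eq:quadratic}
2|B(u,v)|<u(1)v(1)<2|B(v,u)|,\qquad\text{where } u=q_z-q_x,\ v=q_y-q_x.
\end{equation}
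Let $i=\delta(x,z)$ and $j=\delta(x,y)$. As $\varepsilon$ tends to $0$, the vectors $u/\varepsilon^{i}$ and $v/\varepsilon^{j}$ tend to $w_i$ and $w_j$. So the three terms of \eqref{eq:quadratic}, divided by $\varepsilon^{i+j}$, tend to $2|B(w_i,w_j)|$, $1$ and $2|B(w_j,w_i)|$. The outer limits are even integers. Hence for small $\varepsilon$, \eqref{eq:quadratic} holds if and only if $B(w_i,w_j)=0\neq B(w_j,w_i)$, that is, $i\to j$. There are finitely many triples, so the claim follows. Finally, \eqref{eq:quadratic} is decided by the signs of the four quadratics $2B(u,v)\pm u(1)v(1)$ and $2B(v,u)\pm u(1)v(1)$.

Given $n>18$, let $k$ be the largest integer with $18^{k^3}<n$, so that $k=\Omega((\log n)^{1/3})$. By Lemma~\ref{lemma:ramsey}, $R_3^{\mathbf t}(4,n)>2^{k^4}=n^{\Omega((\log n)^{1/3})}$.
\end{proof}

\section{Semi-linear hypergraphs}\label{sect:linear}

Here is the plan for Theorem \ref{thm:linear}. As in \cite{JT23}, we only use that a linear polynomial is a sum $g_1(x_1)+\dots+g_r(x_r)$ of functions of single vertices. Cut the vertex set into many intervals. If all signs are determined once $x_1$ is a certain vertex $v$ and the other variables lie in a later interval $J$, then we keep $v$ and continue inside $J$, as in the usual proof of Ramsey's theorem. If there is no such pair, then some $g_1$ varies so little that making it constant matters less than moving another variable by a few places. So we can drop a variable and use induction.

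\subsection{Additive functions}

\begin{definition}
Let $X$ be a finite linearly ordered set. An \emph{additive function of arity $s$} on $X$ is a function $f(x_1,\dots,x_s)=g_1(x_1)+\dots+g_s(x_s)$, whose \emph{summands} $g_i:X\to\R$ are arbitrary. A set $C\subset X$ is \emph{homogeneous} for a family $\calF$ of such functions if each $f\in\calF$ has constant sign on the increasing tuples from $C$.
\end{definition}

Arity $2$ is handled by a standard comparability argument (compare \cite{T23}).

\begin{lemma}\label{lemma:pairs}
Let $\calF$ consist of at most $k$ additive functions of arity $2$ on $X$, and let $n\geq2$. If $|X|\geq n^{9^k}$, then there is a homogeneous set of size $n$.
\end{lemma}

\begin{proof}
Each sign is decided by two inequalities of the form $\phi(x)<\psi(y)$. So it suffices to show that any $n^3$ elements include $n$ on which one such inequality holds for all $x<y$ or fails for all $x<y$; we then apply this $2k$ times.

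As $n^3\geq 2n^2$, either $n^2$ of the elements satisfy $\psi\leq\phi$, or $n^2$ of them satisfy $\psi>\phi$. In the first case the relation ``$x<y$ and $\phi(x)<\psi(y)$'' is transitive on these elements, and in the second case the relation ``$x<y$ and $\phi(x)\geq\psi(y)$'' is. Take a chain or an antichain of size $n$.
\end{proof}

\subsection{Removing a variable}

Fix $r\geq 2$ and $m\geq 1$. A family $\calF$ of at most $m$ additive functions with arities between $2$ and $r$ is a \emph{$q$-family} if the sum of $(\text{arity}-2)$ over its members is at most $q$. Let $T_q(n)$ be the least $N$ such that every $q$-family on at least $N$ elements has a homogeneous set of size $n$.

Let $v\in X$, and let $J\subset X$ be a non-empty set of elements larger than $v$. The pair $(v,J)$ is \emph{decisive} if for each $f\in\calF$, the sign of $f(v,x_2,\dots,x_s)$ is the same for all $x_2,\dots,x_s\in J$, not necessarily distinct or increasing.

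\begin{lemma}\label{lemma:key}
Let $q\geq1$, $L=T_{q-1}(rn+r)$ and $K=(rL)^{9^{2m}}$. Let $\calF$ be a $q$-family on $X$ in which all arities are at least $3$ and all summands are monotone, and partition $X$ into $K$ non-empty intervals. Then either there is a decisive pair $(v,J)$ in which $J$ is one of the intervals, or there is a homogeneous set of size $n$.
\end{lemma}

\begin{proof}
Suppose that there is no such pair. Let $Z$ be the set of first elements of the intervals, and let $J_z$ be the interval starting at $z$. For $f=g_1+\dots+g_s$ in $\calF$, let $a_f(z)$ and $b_f(z)$ be the minimum and maximum of $g_2(x_2)+\dots+g_s(x_s)$ over $x_2,\dots,x_s\in J_z$. Lemma \ref{lemma:pairs} gives a set $Z'\subset Z$ of size $rL$ that is homogeneous for all the functions $g_1(y)+a_f(z)$ and $g_1(y)+b_f(z)$.

Let $v<v'$ be the first two elements of $Z'$. Since $(v,J_{v'})$ is not decisive, some $f\in\calF$ satisfies
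$$g_1(y)+a_f(z)\leq 0\leq g_1(y)+b_f(z)$$
for $(y,z)=(v,v')$, and hence for all $y<z$ in $Z'$. Fix this $f$. For such $y$ and $z$, both $g_1(y)$ and $g_1(v)$ lie in $[-b_f(z),-a_f(z)]$, so
$$|g_1(y)-g_1(v)|\leq b_f(z)-a_f(z)=\sum_{i=2}^{s}\Big(\max_{J_z}g_i-\min_{J_z}g_i\Big).$$
By the pigeonhole principle, there are $i\geq2$ and $Z''\subset Z'$ of size $L$ such that the $i$-th term is a largest term of this sum for every $z\in Z''$. As $g_i$ is monotone,
\begin{equation}\label{eq:small}
|g_1(y)-g_1(v)|\leq (r-1)\,|g_i(z')-g_i(z)|\qquad\text{for all } y<z<z' \text{ in } Z''.
\end{equation}

Replacing $f$ by $f'(x_2,\dots,x_s)=f(v,x_2,\dots,x_s)$ turns $\calF$ into a $(q-1)$-family. By the choice of $L$, this family has a homogeneous set $z_1<\dots<z_{rn+r}$ in $Z''$. Let $\sigma$ be the sign of $f'$ on its increasing tuples. It remains to show that $f$ has sign $\sigma$ on all tuples $x_1<\dots<x_s$ from $\{z_r,z_{2r},\dots,z_{nr}\}$.

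Say $x_i=z_j$, and put $x_i^{\pm}=z_{j\pm(r-1)}$. Replacing $x_i$ by $x_i^-$ or $x_i^+$ keeps the tuple increasing. Let $\eta=g_1(x_1)-g_1(v)$. By \eqref{eq:small} with $y=x_1$, each of the $r-1$ steps from $x_i^-$ to $x_i$, and each of the $r-1$ steps from $x_i$ to $x_i^+$, changes the monotone function $g_i$ by at least $|\eta|/(r-1)$. So $g_i(x_i)+\eta$ lies weakly between $g_i(x_i^-)$ and $g_i(x_i^+)$. Therefore $f(x_1,\dots,x_s)=f'(x_2,\dots,x_s)+\eta$ lies weakly between
$$f'(x_2,\dots,x_i^-,\dots,x_s)\qquad\text{and}\qquad f'(x_2,\dots,x_i^+,\dots,x_s).$$
Both of these have sign $\sigma$, and thus so does $f(x_1,\dots,x_s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The defining polynomials of an $r$-uniform hypergraph of complexity $(d,1,m)$ form an $(r-2)m$-family on its vertex set, and a homogeneous set is a clique or an independent set. So it is enough to prove that $\log T_q(n)=O(n^q\log n)$ for $n\geq 2$, with a constant depending only on $q$, $r$ and $m$. We use induction on $q$. The case $q=0$ is Lemma~\ref{lemma:pairs}.

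Let $q\geq1$, take $L$ and $K$ as in Lemma \ref{lemma:key}, and set $M=3^mn$. Let $\calF$ be a $q$-family on at least $K^{9^{rm}M}$ elements. Apply Lemma \ref{lemma:pairs} to the members of $\calF$ of arity $2$, together with the functions $g(x)-g(y)$ for all summands $g$ of the other members. These are at most $rm$ functions, so we get a homogeneous set $X_0$ of size $K^M$ for them. We restrict to $X_0$ and discard the members of arity $2$. All remaining summands are monotone.

Suppose that $X_0$ has no homogeneous set of size $n$. For $t=1,\dots,M$, cut $X_{t-1}$ into $K$ intervals of equal size. Lemma \ref{lemma:key} gives a decisive pair $(v_t,X_t)$, where $v_t\in X_{t-1}$ and $X_t$ is one of these intervals. Then $v_1<\dots<v_M$, and $v_{t+1},\dots,v_M\in X_t$. The pair $(v_t,X_t)$ assigns a sign to each member of $\calF$, in one of at most $3^m$ ways. Some $n$ of the $v_t$ have the same assignment, and they form a homogeneous set, a contradiction.

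Hence $T_q(n)\leq K^{9^{rm}M}$. Since $L\geq r$, we have $\log K=O(\log L)$, and so
\[
\log T_q(n)=O\big(n\log T_{q-1}(rn+r)\big)=O(n^q\log n).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

\begin{itemize}
\item Lemma \ref{lemma:ramsey} applies to any finite configuration $(P,\calL)$ of points and lines in the plane. With $N$ incidences, it gives $2^N$ vertices and independence number at most $3^{|P|}2^{|\calL|}$. By the Szemer\'edi--Trotter theorem \cite{SzT83}, no other configuration improves the exponent $1/3$ through this bound. Jin and Tomon \cite{JT23} conjecture that $R_3^{\mathbf t}(s,n)\leq 2^{(\log n)^{O(1)}}$ for fixed $s$ and $\mathbf t$.

\item The proof of Theorem \ref{thm:linear} makes every defining polynomial constant in sign. Applying it to the polynomials of all color classes at once therefore gives the multicolor statement \cite[Theorem~5]{JT23} as well.

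\item For $m=1$, Theorem \ref{thm:linear} gives $R_r^{d,1,1}(n)\leq 2^{O(n^{r-2}\log n)}$. For comparison, \cite{JT23} shows that $R_3^{1,1,1}(n)\geq 2^{\Omega(n)}$, and that $2^{\Omega(n^{\lfloor r/2\rfloor-1})}\leq R_r^{1,1,1}(n)\leq 2^{O(n^r)}$ for $r\geq4$. We have not tried to optimize the exponent.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AT26} A. Adibelli and I. Tomon. Ramsey theory of low-degree semialgebraic relations. arXiv:2602.18316 (2026).

\bibitem{APPRS05} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v ci\'c, and M. Sharir. Crossing patterns of semi-algebraic sets. \emph{J. Combin. Theory Ser. A} 111 (2005), 310--326.

\bibitem{BCSTT21} A. Basit, A. Chernikov, S. Starchenko, T. Tao, and C.-M. Tran. Zarankiewicz's problem for semilinear hypergraphs. \emph{Forum Math. Sigma} 9 (2021), e59.

\bibitem{B26} D. Brada\v c. Off-diagonal Ramsey numbers. arXiv:2605.28793 (2026).

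\bibitem{BM14} B. Bukh and J. Matou\v sek. Erd\H{o}s--Szekeres-type statements: Ramsey function and decidability in dimension 1. \emph{Duke Math. J.} 163 (2014), 2243--2270.

\bibitem{CPR00} B. Codenotti, P. Pudl\'ak, and G. Resta. Some structural properties of low-rank matrices related to computational complexity. \emph{Theoret. Comput. Sci.} 235 (2000), 89--107.

\bibitem{CFPSS14} D. Conlon, J. Fox, J. Pach, B. Sudakov, and A. Suk. Ramsey-type results for semi-algebraic relations. \emph{Trans. Amer. Math. Soc.} 366 (2014), 5043--5065.

\bibitem{CFS10} D. Conlon, J. Fox, and B. Sudakov. Hypergraph Ramsey numbers. \emph{J. Amer. Math. Soc.} 23 (2010), 247--266.

\bibitem{E02} G. Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and his Mathematics II}, Bolyai Soc. Math. Stud. 11 (2002), 241--290.

\bibitem{EMRS14} M. Eli\'a\v s, J. Matou\v sek, E. Rold\'an-Pensado, and Z. Safernov\'a. Lower bounds on geometric Ramsey functions. \emph{SIAM J. Discrete Math.} 28 (2014), 1960--1970.

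\bibitem{EH68} P. Erd\H{o}s and A. Hajnal. On chromatic number of infinite graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press (1968), 83--98.

\bibitem{EHR65} P. Erd\H{o}s, A. Hajnal, and R. Rado. Partition relations for cardinal numbers. \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER52} P. Erd\H{o}s and R. Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{JT23} Z. Jin and I. Tomon. Ramsey numbers of semi-algebraic and semi-linear hypergraphs. \emph{J. Combin. Theory Ser. B} 163 (2023), 54--82. Theorem numbers refer to arXiv:2208.01010.

\bibitem{KPR10} A. Kostochka, P. Pudl\'ak, and V. R\"odl. Some constructive bounds on Ramsey numbers. \emph{J. Combin. Theory Ser. B} 100 (2010), 439--445.

\bibitem{MP26} E. Mulrenin and C. Pohoata. On some off-diagonal hypergraph Ramsey problems. arXiv:2611.32594 (2026).

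\bibitem{Suk16} A. Suk. Semi-algebraic Ramsey numbers. \emph{J. Combin. Theory Ser. B} 116 (2016), 465--483.

\bibitem{ST21} A. Suk and I. Tomon. Hasse diagrams with large chromatic number. \emph{Bull. Lond. Math. Soc.} 53 (2021), 747--758.

\bibitem{SzT83} E. Szemer\'edi and W. T. Trotter. Extremal problems in discrete geometry. \emph{Combinatorica} 3 (1983), 381--392.

\bibitem{T23} I. Tomon. Ramsey properties of semilinear graphs. \emph{Israel J. Math.} 254 (2023), 113--139.

\end{thebibliography}

\end{document}
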